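\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Stable constant mean curvature surfaces beyond the parabolic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a complete, orientable, stable $H$-surface immersed in
$\E(\kappa,\tau)$, other than a slice of $\mathbb S^2\times\R$, satisfies
$4H^2+\kappa<\frac1{25}(H^2+\tau^2)$. In $\Hy^2\times\R$ this gives
$|H|<0.5026$, the conjectured bound being $\frac12$. For embedded surfaces we
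obtain the sharp result in $\Nil$ and in every homogeneous three-sphere. When
$4H^2+\kappa=0$, we show that a complete stable $H$-surface whose area grows
with degree less than four is a vertical cylinder or an entire graph. This
solves the Bernstein problem for entire horizontal minimal graphs in $\Nil$.
\end{abstract}
\maketitle

\section{Introduction}

A two-sided surface $M$ with constant mean curvature $H$ (an $H$-surface) in a
Riemannian three-manifold is stationary for $\Area-2H\cdot\mathrm{Volume}$. It
is called \emph{stable} if the second variation is nonnegative for every
compactly supported variation, that is, if $-L\geq0$ for the operator
\[
L=\Delta+|A|^2+\mathrm{Ric}(\eta).
\]
Here $\eta$ is the unit normal and $A$ the shape operator. All our surfaces
are connected and have no boundary.

Let $\E(\kappa,\tau)$, $\kappa\ne4\tau^2$, be the simply connected homogeneous
three-manifold that fibers with bundle curvature $\tau$ over the simply
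connected surface of curvature $\kappa$. Apart from the slices of
$\mathbb S^2(\kappa)\times\R$, complete stable $H$-surfaces in
$\E(\kappa,\tau)$ are expected to satisfy $4H^2+\kappa\le0$, with equality
only for vertical cylinders and entire vertical graphs. Manzano, P\'erez and
Rodr\'\i guez \cite{MaPR} proved both statements for \emph{parabolic}
surfaces. Surfaces with square integrable angle function were treated by
Espinar \cite{Es} and by Manzano and Nelli \cite{MN}, and Manzano \cite{Ma} has
recently sharpened the classification under quadratic area growth.

Much less is known without such hypotheses. Nelli and Rosenberg \cite{NR} and
Rosenberg \cite{Ro} obtained
\begin{equation}\label{old}
4H^2+\kappa\le H^2+\tau^2,
\end{equation}
and the only improvement we know of is by an unspecified $\ve>0$, which comes
from a compactness argument \cite{MPR1,MaPR}. Our results, none of which
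assumes parabolicity, are as follows. Let $M$ be a complete, orientable, stable
$H$-surface.

\begin{enumerate}
\item If $M$ is immersed in $\E(\kappa,\tau)$ and is not a slice of
$\mathbb S^2(\kappa)\times\R$, then
\[
4H^2+\kappa<\tfrac1{25}(H^2+\tau^2)
\]
(Theorem~\ref{main}). In $\Hy^2\times\R$ the bound on $|H|$ drops from
$1/\sqrt3=0.577\ldots$ to $5/\sqrt{99}=0.5025\ldots$. Nonexistence in Berger
spheres extends from $\kappa\ge\tau^2$ to $\kappa\ge\tau^2/25$. The sharp
inequality $4H^2+\kappa\le0$ holds whenever the bottom of the spectrum of $M$
is zero, which covers both parabolicity and subexponential area growth.

\item $M$ cannot be embedded in $\Nil$ with $H\neq0$, nor in $\mathrm{SU}(2)$
with any left invariant metric and any $H$ (Theorem~\ref{emb}). Properness is
not assumed. This proves the embedded case of the Stability Conjecture for
$\mathrm{SU}(2)$ of Meeks, P\'erez and Ros \cite[Conjecture 15.23]{MPT}.

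\item If $4H^2+\kappa=0$ and the area of $M$ grows with degree less than four,
then $M$ is a vertical cylinder or an entire graph (Theorem~\ref{crit}). These
surfaces have at most cubic growth \cite{MN}, so the hypothesis characterizes
them. By contrast, many entire graphs are not parabolic.

\item Area-minimizing boundaries in $\Nil$ consist of vertical planes or
entire vertical graphs (Corollary~\ref{minim}). The entire \emph{horizontal}
minimal graphs, whose study began in \cite{MaPR}, are listed explicitly in
Theorem~\ref{bern}.
\end{enumerate}

We do not settle the general problem. For immersed surfaces the range
$0<4H^2+\kappa<\frac1{25}(H^2+\tau^2)$ remains open, as does item 3 without a
growth hypothesis.

The proofs use the regularizations $\rho=(\delta^2+(1-\delta^2)\nu^2)^{1/2}$ of
the modulus of the angle function $\nu$. For item 1 we pair the test function
$\rho$ with a non-conformal change of metric, and choose $\delta$ according to
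the volume entropy of the new metric.

\section{Nonnegative operators $\Delta+q$.}

In this section $M$ is a complete orientable Riemannian surface, $r$ is the
distance to a fixed point, $B(R)=\{r<R\}$, and $L=\Delta+q$ with
$q\in C^\infty(M)$. We write $\mu(M)$ for the bottom of the spectrum of
$-\Delta$, and
\[
\lambda(M)=\inf\Big\{\lambda>0:\int_Me^{-\lambda r}<\infty\Big\}
\]
for the volume entropy. Testing with $e^{-\lambda r/2}$ gives
$\mu(M)\le\lambda(M)^2/4$. The letter $C$ stands for positive constants that
may change from line to line.

If $-L\ge0$, there is a positive solution of $Lv=0$ \cite{FS}. Moreover,
inserting $\rho f$ in the quadratic form of $L$, with $\rho$ smooth, gives
\begin{equation}\label{stab}
\int_M f^2\rho L\rho\le\int_M\rho^2|\nabla f|^2,\qquad f\in C_0^\infty(M).
\end{equation}
We first recall a form of the Liouville theorem of Berestycki, Caffarelli and
Nirenberg \cite{BCN}, which also underlies \cite{MaPR}.

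\begin{lemma}\label{liou}
If $Lu=Lv=0$, $v>0$ and $\liminf_{R\to\infty}R^{-2}\int_{B(R)}u^2=0$, then
$u/v$ is constant.
\end{lemma}
\begin{proof}
Multiply $\dv(v^2\nabla(u/v))=0$ by $\varphi^2u/v$ and integrate. The Schwarz
inequality gives
$\int\varphi^2v^2|\nabla(u/v)|^2\le4\int u^2|\nabla\varphi|^2$. Now take
$\varphi=1$ on $B(R/2)$, $\varphi=0$ outside $B(R)$ and
$|\nabla\varphi|\le2/R$.
\end{proof}

The next result describes the effect of a bounded strict subsolution.

\begin{proposition}\label{growth}
Suppose that $M$ has bounded curvature and positive injectivity radius, that
$q$ is bounded and that $-L\ge0$. Suppose also that there is a smooth function
$\rho$ with
\begin{equation}\label{sub}
C^{-1}\le\rho\le C,\qquad|\nabla\rho|\le C,\qquad L\rho\ge c_0\rho
\quad\text{for some }c_0>0.
\end{equation}
\begin{enumerate}
\item Then $\mu(M)>0$.
\item Let $u>0$ be continuous on $M$, constant outside an open set $\Omega$,
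and smooth with $Lu\le\frac{c_0}2u$ in $\Omega$. Then $\int_{B(R)}u$ grows at
least exponentially in $R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item 1 follows from \eqref{stab}. For item 2, put $L'=L-c_0/2$ and fix a
nonzero $\chi\in C_0^\infty(M)$ with $\chi\ge0$. The quadratic form of $-L'$ is
coercive on $H^1(M)$, so $-L'v=\chi$ has a solution $v\in H^1(M)$. Testing with
its negative part shows that $v\ge0$. Local elliptic estimates show that $v$ is
smooth and bounded.

Choose $C_1$ such that $v<C_1u$ on $\supp\chi\cup(M\setminus\Omega)$. Then
$\psi=(v-C_1u)^+$ is a weak subsolution of $L'$, and $\psi\in L^2(M)$ because
$\psi\le v$. Testing with $\varphi^2\psi$ and using $-L\geq0$, we get
$\frac{c_0}2\int\varphi^2\psi^2\le\int\psi^2|\nabla\varphi|^2$ for every
cut-off function $\varphi$. Hence $\psi=0$, that is, $v\le C_1u$.

For large $R$, take $\varphi$ equal to $1$ on $B(R)$ and supported in
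$B(R+1)$, with $|\varphi|+|\nabla\varphi|+|\Delta\varphi|\le C$. Then
\[
0>-\int_M\chi\rho=\int_Mv\,L'(\varphi\rho)
\ge C^{-1}\int_{B(R)}v-C\int_{B(R+1)\setminus B(R)}v .
\]
So $\int_{B(R)}v$, and with it $\int_{B(R)}u$, grows at least exponentially.
\end{proof}

Exponential growth forces the Gauss curvature to be negative on average. The
following lemma expresses this through Pogorelov's method of radial test
functions \cite{Po,BC}. The slowly varying exponent is borrowed from Patterson
\cite{Pa}.

\begin{lemma}\label{GB}
Suppose that the Gauss curvature $K$ is bounded and that
$\lambda=\lambda(M)>0$. For each $\ve\in(0,\lambda)$ there is a positive,
integrable, locally Lipschitz function $W$ such that
\[
|\nabla\log W|\le\lambda+\ve,\qquad
\int_MW\big(K+(\lambda-\ve)^2-2\ve\big)\le0 .
\]
\end{lemma}
\begin{proof}
Let $\ell(t)$ be the length of $\partial B(t)$ and $G(t)=\int_{B(t)}K$. By the
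inequality of Fiala, Hartman and Shiohama--Tanaka (see \cite[Section 2]{BC}),
$\ell$ agrees almost everywhere with a function satisfying $\ell(0)=0$ and
\[
\ell(t_2)-\ell(t_1)\le\int_{t_1}^{t_2}(2\pi-G)\,dt,\qquad 0\le t_1<t_2 .
\]
Let $w=e^{-\phi}$, where $\phi(0)=0$, $0\le\phi''\le\ve$, $\phi'=\lambda-\ve$
on $[0,R]$, and $\phi'=\lambda+\ve$ near infinity. Then $W=w(r)$ is integrable.
Since $\int_Me^{-(\lambda-\ve)r}=\infty$, we can take $R$ so large that
$\ve\int_MW\ge2\pi$. As $w'<0$, integration by parts gives
\[
\big((\lambda-\ve)^2-\ve\big)\int_MW\le\int_0^\infty w''\ell\,dt
\le-\int_0^\infty w'(2\pi-G)\,dt=2\pi-\int_MWK.\qedhere
\]
\end{proof}

\section{Stable $H$-surfaces in homogeneous 3-manifolds.}

A complete two-sided stable $H$-surface in a homogeneous three-manifold has
bounded second fundamental form \cite{RST}. It therefore has bounded curvature
and positive injectivity radius, and the potential of $L$ is bounded.

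If $\kappa\ge\tau^2$, the only such surfaces in $\E(\kappa,\tau)$ are the
slices of $\mathbb S^2(\kappa)\times\R$ \cite{Ro,MPR1}. We may thus assume
$\kappa<4\tau^2$, and rescale so that $\kappa-4\tau^2=-1$. We put
\[
h=2\sqrt{H^2+\tau^2},\qquad\text{so that}\qquad 4H^2+\kappa=h^2-1,
\]
and we only need to consider $h\ge1$.

Let $(M,g)$ be an oriented $H$-surface in $\E(\kappa,\tau)$. Its angle function
$\nu=\langle\eta,E_3\rangle$, where $E_3$ is the unit vertical Killing field,
satisfies $L\nu=0$. We write $s=1-\nu^2$. Daniel's correspondence \cite{Da}
rotates the tangent part of $E_3$ and the traceless shape operator by a constant
angle, and produces the fundamental data of a surface of mean curvature $h/2$
in $\Hy^2\times\R$. This gives a vector field $T$ and a symmetric operator
$\widehat A$ of trace $h$, both globally defined on $M$, such that
\[
|T|^2=s,\qquad\nabla_XT=\nu\widehat AX,\qquad\nabla\nu=-\widehat AT,\qquad
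K=\det\widehat A-\nu^2 .
\]
By the Gauss equation, the potential of $L$ is $q=h^2-1-\nu^2-2K$.

Let $e_1,e_2$ be a positive orthonormal basis with $T=\sqrt s\,e_1$. Write
$\widehat Ae_1=ae_1+be_2$ and $\zeta=a+ib$. Then
$\det\widehat A=ha-|\zeta|^2$, and
\begin{equation}\label{str}
\begin{gathered}
\dv T=h\nu,\qquad\langle\nabla\nu,T\rangle=-sa,\qquad
|\nabla\nu|^2=s|\zeta|^2,\\
q=h^2-s-2ha+2|\zeta|^2 .
\end{gathered}
\end{equation}
Given $\delta\in(0,1]$, we define
\[
c=1-\delta^2,\qquad\rho=\sqrt{\delta^2+c\nu^2}=\sqrt{1-cs},\qquad
g_\delta=\rho^2g+c\,T^\flat\otimes T^\flat .
\]
The basis $e_1,e_2/\rho$ is orthonormal for the smooth metric $g_\delta$. Hence
$\delta^2g\le g_\delta\le g$, and the area element of $g_\delta$ is
$\rho\,dA$. Unless stated otherwise, gradients, divergences and integrals refer
to $g$.

\begin{lemma}
Let $K_\delta$ be the Gauss curvature of $g_\delta$. Then
\begin{align}
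\rho L\rho&=\delta^2\Big(|\zeta|^2+\frac{|\zeta-h\rho^2|^2}{\rho^2}
+(ch^2-1)s\Big),\label{Lrho}\\
\rho K_\delta&=\frac{\delta^2}{\rho^3}\big(h\rho^2a-|\zeta|^2\big)
+(ch^2-1)\frac{\nu^2}\rho .\label{Kd}
\end{align}
\end{lemma}
\begin{proof}
As a function of $\nu$, $\rho$ satisfies $\rho-\nu\rho'=\delta^2/\rho$ and
$\rho''=c\delta^2/\rho^3$. Thus
$\rho L\rho=\delta^2(q+cs|\zeta|^2/\rho^2)$. This is \eqref{Lrho}, because
$cs=1-\rho^2$.

Both sides of \eqref{Kd} are continuous, since
$h\rho^2a-|\zeta|^2=\det\widehat A-hc\langle\widehat AT,T\rangle$. The set
$\{T\ne0\}$ is dense because $\dv T=h\nu$, so it suffices to work there. On
that set
\[
\dv e_1=\nu(h-a)/\sqrt s,\qquad \dv e_2=-\nu b/\sqrt s .
\]
For an orthonormal frame $X_1,X_2$ of any surface, the Gauss curvature is
$-\dv\sum_i(\dv X_i)X_i$. The divergence of $g_\delta$ is
$X\mapsto\rho^{-1}\dv(\rho X)$. Therefore
\[
\rho K_\delta=-\dv\Big(\dv(\rho e_1)\,e_1+\frac{\dv e_2}\rho\,e_2\Big)
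=-\dv\Big(\frac\nu{\rho s}\,Y\Big),\qquad Y=h\rho^2T+\nabla\nu .
\]
Put $P=h\rho^2a-|\zeta|^2$. From \eqref{str} and $\Delta\nu=-q\nu$ we get
\[
\dv Y=\nu\big(2P-(ch^2-1)s\big),\qquad\langle\nabla\nu,Y\rangle=-sP .
\]
Since
$\frac d{d\nu}\frac\nu{\rho s}=\frac{\delta^2}{\rho^3s}+\frac{2\nu^2}{\rho s^2}$,
formula \eqref{Kd} follows.
\end{proof}

\begin{lemma}\label{exist}
Let $M$ be an orientable $H$-surface with bounded second fundamental form,
either in $\E(\kappa,\tau)$ with $\kappa<4\tau^2$ and $4H^2+\kappa>0$, or in
$\mathrm{SU}(2)$ with a left invariant metric. Then \eqref{sub} holds for some
smooth function $\rho$ of the position and the tangent plane.
\end{lemma}
\begin{proof}
In the first case $h>1$, so we can choose $\delta\in(0,1)$ with $ch^2=1$. Then
\eqref{Lrho} gives $\rho L\rho\ge\frac12\delta^2h^2\rho^4\ge\frac12\delta^4\rho^2$.

In the second case, take a basis $X_1,X_2,X_3$ of right invariant fields with
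$[X_1,X_2]=X_3$ and cyclically. These are Killing fields, so the functions
$u_i=\langle X_i,\eta\rangle$ satisfy $Lu_i=0$. The function
$\rho=(\sum u_i^2)^{1/2}$ lies between two positive constants, and
\[
\rho L\rho=\sum|\nabla u_i|^2-|\nabla\rho|^2 .
\]
Rotating the basis by an element of $\mathrm{SO}(3)$ changes neither $\rho$ nor
the bracket relations. So at a given point we may assume $u_1=u_2=0$ and
$u_3=\rho$. There $\rho L\rho=|\nabla u_1|^2+|\nabla u_2|^2$. Also $X_1$ and
$X_2$ are tangent to $M$ at that point, and the symmetry of $A$ gives
\[
\rho=\langle[X_1,X_2],\eta\rangle=X_1(u_2)-X_2(u_1)\le C\sqrt{\rho L\rho}.
\]
In both cases the bound on $A$ gives the bound on $\nabla\rho$.
\end{proof}

We can now prove the estimate for immersed surfaces.

\begin{theorem}\label{main}
Let $M$ be a complete, orientable, stable $H$-surface immersed in
$\E(\kappa,\tau)$, other than a slice of $\mathbb S^2(\kappa)\times\R$. Then
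\[
4H^2+\kappa<\tfrac1{25}(H^2+\tau^2).
\]
If moreover $\mu(M)=0$, then $4H^2+\kappa\le0$.
\end{theorem}
\begin{proof}
The last assertion follows from Lemma~\ref{exist} and
Proposition~\ref{growth}. The first one says that $h^2<100/99$, so suppose that
$h^2\ge100/99$. Then $\mu(M)>0$, and $0<\lambda(M,g)<\infty$.

We begin by choosing $\delta$. Let $\lambda_\delta=\lambda(M,g_\delta)$. For
$\delta<\delta'$ we have
$(\delta/\delta')^2g_{\delta'}\le g_\delta\le g_{\delta'}$, and $g_1=g$. So
$\lambda_\delta$ is continuous and nonincreasing in $\delta$, and
$\lambda_\delta/\delta\to\infty$ as $\delta\to0$. Hence there is
$\delta\in(0,\frac13]$ such that $\lambda=\lambda_\delta$ satisfies
\begin{equation}\label{choice}
\lambda^2=\tfrac73\delta^2,\qquad\text{or else}\qquad
\delta=\tfrac13\ \text{ and }\ \lambda^2>\tfrac73\delta^2 .
\end{equation}

The metric $g_\delta$ is complete, and its curvature is bounded by \eqref{Kd}.
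Lemma~\ref{GB}, applied to $g_\delta$, gives a weight $W$ with
\[
\int_MW\rho\big(K_\delta+(\lambda-\ve)^2-2\ve\big)\le0 .
\]
Since $g_\delta\le g$, the bound $|\nabla\log W|\le\lambda+\ve$ also holds for
$g$. In particular $\sqrt W\in H^1(M)$, and \eqref{stab} yields
\[
\int_MW\big(\rho L\rho-\tfrac14(\lambda+\ve)^2\rho^2\big)\le0 .
\]
Add $\frac45\delta$ times the first inequality to the second, divide by
$\int_MW$ and let $\ve\to0$. We obtain $\inf_MF\le0$, where
\[
F=\rho L\rho+\tfrac45\delta\rho K_\delta
+\lambda^2\rho\big(\tfrac45\delta-\tfrac14\rho\big).
\]
We will show that, on the contrary, $\inf_MF>0$.

In the second case of \eqref{choice} the coefficient of $\lambda^2$ in $F$ is
positive. So in both cases we may replace $\lambda^2$ by $\frac73\delta^2$. Put
\[
x=\frac\delta\rho\in(0,1],\qquad t=\frac{4x}5,\qquad
p=1+\frac45\Big(\frac1x-x\Big),\qquad\zeta=h\rho^2\xi .
\]
Using \eqref{Lrho}, \eqref{Kd}, $cs=1-\rho^2$ and $c\nu^2=\rho^2-\delta^2$, we
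find
\begin{align*}
\frac F{\delta^2\rho^2}\ge{}&h^2\Big[(1-t+\rho^2)|\xi|^2
-(2-t)\operatorname{Re}\xi+1\Big]\\
&+\Big(h^2-\frac1c\Big)\Big(\frac p{\rho^2}-1\Big)+\frac73\Big(t-\frac14\Big).
\end{align*}
Since $1-px^2=(1-x^2)(1-t)\ge0$, we have $p-\rho^2\le cp$. Hence
\[
\frac1c\Big(\frac p{\rho^2}-1\Big)=\frac p{\rho^2}-1+\frac{x^2(p-\rho^2)}c
\le\frac p{\rho^2}-1+px^2 .
\]
We use this and minimize over $\xi$:
\[
\frac F{\delta^2\rho^2}\ge
h^2\Big[\frac p{\rho^2}-\frac{(1-t/2)^2}{1-t+\rho^2}\Big]-\frac p{\rho^2}
+\frac{S}{99(1-t)},
\]
where
\begin{equation}\label{S}
S=99(1-t)\Big[1-px^2+\frac73\Big(t-\frac14\Big)\Big].
\end{equation}
The coefficient of $h^2$ is positive because $p\ge1$, so we may replace $h^2$
by $100/99$. By Lemma~\ref{num} in the appendix, $S>0$. The Schwarz inequality
then gives
\[
\frac{99F}{\delta^2\rho^2}\ge\frac p{\rho^2}+\frac S{1-t}
-\frac{(10-4x)^2}{1-t+\rho^2}
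\ge\frac{(\sqrt p+\sqrt S)^2-(10-4x)^2}{1-t+\rho^2}.
\]
By the same lemma, the last expression has a positive lower bound. As
$\rho\ge\delta$, we conclude that $\inf_MF>0$, a contradiction.
\end{proof}

For embedded surfaces, the exponential growth in Proposition~\ref{growth} can
be compared with the volume of the ambient space. By \emph{embedded} we mean
injectively immersed.

\begin{theorem}\label{emb}
There is no complete, orientable, embedded, stable $H$-surface in $\Nil$ with
$H\ne0$. There is none in $\mathrm{SU}(2)$ with a left invariant metric, for
any $H\in\R$.
\end{theorem}
\begin{proof}
Let $N$ be the ambient space. The volume of its balls $B_N(R)$ grows at most
polynomially. Suppose that $M\subset N$ is such a surface. Since $|A|$ is
bounded, $\overline M$ is an $H$-lamination in the sense of \cite{MPR2}, whose
leaves are complete and have the same bound on $|A|$. Every leaf other than $M$
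is a limit leaf. By \cite[Theorem 1 and Remark 1]{MPR2}, limit leaves are
stable, and so are their two-sided covers. Lemma~\ref{exist} provides a
function $\rho$ satisfying \eqref{sub} on all leaves, with uniform constants.

We recall the local structure of $\overline M$. There are constants
$0<t_0\ll r_0\ll1$ with the following property. Let $D$ be an intrinsic disk of
radius $r_0$ in a leaf. The points of $\overline M$ at normal height at most
$2t_0$ over $D$ lie on pieces of leaves, which we call \emph{sheets}. The sheets
are normal graphs over the concentric disk of radius $2r_0$, with uniform $C^k$
bounds. We identify them with their graphing functions, which are totally
ordered because $M$ is embedded. Two sheets are \emph{parallel} if they have the
same mean curvature with respect to the upward normal. This is automatic when
$H=0$. We use two facts.
\begin{itemize}
\item[(a)] The difference of two parallel sheets has a sign and solves a linear
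elliptic equation. By the Harnack and Schauder estimates, its $C^k$ norm on $D$
is at most $C_k$ times its modulus at any point of $D$. In particular, a sheet
$f$ parallel to $D$ satisfies $|Lf|\le Cf^2$ on $D$.
\item[(b)] A sheet $f$ not parallel to $D$ satisfies
$\int_D\min\{|f|,t_0\}\ge C^{-1}$. Otherwise a sequence of such sheets would
tend to zero in $C^2$, which their mean curvature forbids.
\end{itemize}

\emph{Case 1: $\overline M=N$.}
Two distinct sheets that touch over $D$ are not parallel, by (a). A sheet
between them touches both and is parallel to one of them, so it coincides with
that one. Thus they enclose an open set that misses $\overline M$. In the
present case, therefore, distinct sheets are disjoint. By compactness, all
sheets close enough to $D$ are parallel to it.

So each point of $N$ has a neighborhood foliated by parallel sheets $f_t$,
indexed by their height $t$ over that point. By (a), the map $t\mapsto f_t$ is
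Lipschitz in every $C^k$ norm. For almost every $t$, the normal velocity $j_t$
of this family solves $Lj_t=0$ on the sheet $f_t$, and the volume element of
$N$ is $j_t\,dA\,dt$. Integration by parts on the sheets and a partition of
unity give
\[
\int_NL(\varphi\rho)\,dV=0,\qquad\varphi\in C_0^\infty(N),
\]
where $L$ acts along the leaves. Take $\varphi=1$ on $B_N(R)$, supported in
$B_N(R+1)$, with bounded $C^2$ norm. By \eqref{sub},
\[
\Vol B_N(R)\le C\Vol\big(B_N(R+1)\setminus B_N(R)\big)
\]
for all $R\geq1$. This contradicts polynomial volume growth.

\emph{Case 2: $\overline M\ne N$.}
Choose $y\notin\overline M$, a nearest point $x_0\in\overline M$ to $y$, and a
leaf $\Sigma$ through $x_0$. Replace $\Sigma$ by its two-sided double cover if
it is one-sided, and let $\eta$ point towards $y$ at $x_0$. Call a sheet $f$
over a disk of $\Sigma$ an \emph{upper sheet} if $f\ge0$ and $f\not\equiv0$.

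By (a) and (b), the set of points near which upper sheets converge to $\Sigma$
is open and closed. It does not contain $x_0$, so it is empty. Hence over each
disk $D$ there is either no upper sheet or a lowest one, $f$. Put $\gamma=t_0$
in the first case and $\gamma=\min\{f,t_0\}$ in the second. This defines a
continuous function $\gamma\ge0$ on $\Sigma$.

On $\{0<t<\gamma(x)\}$, the map $(x,t)\mapsto\exp_x(t\eta)$ has Jacobian at
least $\frac12$, and its image misses $\overline M$. It has bounded
multiplicity. Indeed, a point of the image can be reached only from its nearest
points on the two sheets adjacent to it, and at most two sheets pass through
any point. Consequently the intrinsic balls of $\Sigma$ satisfy
\begin{equation}\label{gap}
\int_{B(R)}\gamma\le C\Vol B_N(R+1).
\end{equation}

Fix a small $t_1\in(0,t_0)$. Let $\Omega\subset\Sigma$ be the open set where
$\gamma<t_1$ and the lowest upper sheet is parallel to $\Sigma$. Put $u=\gamma$
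in $\Omega$ and $u=t_1$ elsewhere. Then $u$ is continuous. By (a), it is
positive and satisfies $Lu\le Ct_1u\le\frac{c_0}2u$ in $\Omega$. By (a) and
(b), $u(x)\le C\int_D\gamma$ for every $x\in\Sigma$, where $D$ is centered at
$x$. So \eqref{gap} shows that $\int_{B(R)}u$ grows at most polynomially. As
$\Sigma$ is stable, this contradicts Proposition~\ref{growth}.
\end{proof}

We turn to the critical value $4H^2+\kappa=0$. Here we let $\delta$ tend to
zero with the scale, in an integral estimate of the type introduced by Schoen,
Simon and Yau \cite{SSY}.

\begin{proposition}\label{angle}
Let $M$ be a complete, orientable, stable $H$-surface immersed in
$\E(\kappa,\tau)$, with $4H^2+\kappa=0$. For each $\alpha\in(0,1)$ there is a
constant $C$ such that
\[
\int_{B(R)}\nu^2\le C\,R^{-2/(1+\alpha)}\Area B(2R)\qquad\text{for all }R\ge1.
\]
\end{proposition}
\begin{proof}
The constants below do not depend on $\delta$ or $R$. Now $h=1$ and
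$ch^2-1=-\delta^2$. Put $\Theta=|\zeta|^2+|\zeta-\rho^2|^2/\rho^2$. By
\eqref{stab} and \eqref{Lrho}, every compactly supported Lipschitz function
$\varphi\geq0$ satisfies
\begin{equation}\label{theta}
\int_M\Theta\varphi^2\le\int_M\big(\delta^2\varphi^2
+\delta^{-2}\rho^2|\nabla\varphi|^2\big).
\end{equation}
Note that $\nu^2\le\rho^2\le1$, $\rho^4\le2\Theta$ and
$|a-\rho^2|\le\rho\sqrt\Theta$. From \eqref{str},
\begin{align*}
\dv(\nu\rho^\alpha T)
&=\rho^\alpha\Big(\nu^2-sa\big(1+\alpha-\alpha\delta^2\rho^{-2}\big)\Big)\\
&\le-\alpha\rho^{2+\alpha}+2\rho^4+\delta^2+2\rho^{1+\alpha}\sqrt\Theta
\ \le\ -\tfrac\alpha2\rho^{2+\alpha}+\delta^2+C\Theta .
\end{align*}
Multiply by $\varphi^2$ and integrate by parts. The term containing
$\nabla\varphi$ is at most
\[
2\rho^{1+\alpha}\varphi|\nabla\varphi|
\le\tfrac\alpha4\rho^{2+\alpha}\varphi^2+C|\nabla\varphi|^2 .
\]
Using \eqref{theta} and $\rho\ge\delta$, we obtain
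\[
\int_M\rho^{2+\alpha}\varphi^2\le C\int_M\big(\delta^2\varphi^2
+\delta^{-2}\rho^2|\nabla\varphi|^2\big).
\]
Let $k=(2+\alpha)/\alpha$ and $\varphi=\psi^k$, where $0\le\psi\le1$, $\psi=1$
on $B(R)$, $\psi=0$ outside $B(2R)$ and $|\nabla\psi|\le1/R$. Then
$\rho^2|\nabla\varphi|^2\le k^2R^{-2}(\rho^{2+\alpha}\varphi^2)^{1-1/k}$, and
Young's inequality gives
\[
\int_{B(R)}|\nu|^{2+\alpha}\le C\big(\delta^2+(\delta R)^{-2k}\big)\Area B(2R).
\]
For $\delta=R^{-k/(k+1)}$, both terms in parentheses equal
$R^{-(2+\alpha)/(1+\alpha)}$. H\"older's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{crit}
Let $M$ be a complete, orientable, stable $H$-surface immersed in
$\E(\kappa,\tau)$, with $4H^2+\kappa=0$. The following are equivalent:
\begin{enumerate}
\item $\liminf_{R\to\infty}R^{-d}\Area B(R)<\infty$ for some $d<4$.
\item $M$ is an entire vertical graph, or the vertical cylinder over a complete
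curve of geodesic curvature $2H$.
\end{enumerate}
When they hold, $\nu$ is a constant multiple of any positive solution of
$Lv=0$.
\end{theorem}
\begin{proof}
Assume 1, and choose $\alpha$ so small that $d-2/(1+\alpha)<2$. By
Proposition~\ref{angle} and Lemma~\ref{liou}, $\nu/v$ is constant for every
positive solution $v$. If $\nu\equiv0$, then $M$ is a vertical cylinder.
Otherwise $\nu$ has no zeros. A complete surface with $4H^2+\kappa=0$ that is
transverse to $E_3$ is an entire graph \cite{HRS,DH,MR}, so 2 holds.
Conversely, vertical cylinders are flat, and entire graphs with
$4H^2+\kappa=0$ have at most cubic intrinsic area growth \cite{MN}.
\end{proof}

\section{The horizontal Bernstein problem in $\Nil$.}

We view $\Nil=\E(0,\frac12)$ as $\R^3$ with the metric
\[
dx^2+dy^2+\big(dz+\tfrac12(y\,dx-x\,dy)\big)^2 .
\]
Its metric balls satisfy $\Vol B_N(R)\le CR^4$ for $R\ge1$ (see \cite{MN}).

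\begin{corollary}\label{minim}
If $U\subset\Nil$ minimizes perimeter under compactly supported perturbations,
then each component of $\partial U$ is a vertical plane or an entire vertical
graph.
\end{corollary}
\begin{proof}
Each component is a smooth, complete, two-sided, stable minimal surface. For
almost every $t$, comparison of $U$ with $U\setminus B_N(t)$ gives
$\Area(\partial U\cap B_N(t))\le\Area\partial B_N(t)$. Averaging over
$t\in[R,2R]$, we get $\Area(\partial U\cap B_N(R))\le CR^3$. Intrinsic balls
lie in extrinsic balls of the same radius, so Theorem~\ref{crit} applies.
\end{proof}

Following \cite{MaPR}, the \emph{entire horizontal graph} of $u\in C^2(\R^2)$
is
\[
\Sigma_u=\big\{\big(u(y,z),\,y,\,z+\tfrac y2u(y,z)\big):(y,z)\in\R^2\big\}.
\]
It crosses each orbit of the Killing field $X=\partial_x+\frac y2\partial_z$
exactly once, and does so transversally. Parabolic minimal graphs of this kind
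were considered in \cite{MaPR}. The statement there was corrected in \cite{MN}
to include the invariant surfaces of Figueroa, Mercuri and Pedrosa \cite{FMP},
which appear in item 2 below. Once Theorem~\ref{crit} is available, the argument
of those papers applies to every entire solution.

\begin{theorem}\label{bern}
An entire horizontal graph $\Sigma_u$ is minimal if and only if one of the
following holds, for some constants $a,b,k$:
\begin{enumerate}
\item $u(y,z)=ay+b$.
\item $\displaystyle u(y,z)=\frac1b\Big(z-a-k\int_0^y\sqrt{1+(t+b)^2}\,dt\Big)$,
with $b\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\Sigma_u$ is minimal. Its images under the flow of $X$ foliate
$\Nil$, and their unit normals form a divergence-free field. Hence each side of
$\Sigma_u$ minimizes perimeter. By the previous proof, $\Sigma_u$ has at most
cubic area growth. The function $v=\langle X,\eta\rangle$ solves $Lv=0$, and we
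may take it to be positive. Theorem~\ref{crit} then gives $\nu=\beta v$ for a
constant $\beta$.

If $\beta=0$, then $\Sigma_u$ is a vertical plane and item 1 holds. Otherwise
$\Sigma_u$ is an entire vertical graph, and it is tangent to $X+b\,\partial_z$
with $b=-1/\beta$. It therefore has the form
\[
z=\tfrac12xy+bx+f(y).
\]
Such a graph is minimal exactly when $f'/\sqrt{1+(y+b)^2+f'^2}$ is constant,
that is, when $f'=k\sqrt{1+(y+b)^2}$. For $b\neq0$ it is the horizontal graph
of $u=(z-f(y))/b$. This gives item 2, and it also proves the converse, since
vertical planes are minimal.
\end{proof}

\section{Appendix: An inequality in one variable.}

Recall that $p(x)=1+\frac45(\frac1x-x)$. Expanding \eqref{S} gives
\[
S(x)=99\Big(\frac5{12}+\frac{11}{15}x-\frac{139}{75}x^2+\frac85x^3
-\frac{16}{25}x^4\Big).
\]

\begin{lemma}\label{num}
On $(0,1]$ we have $S>0$ and $\sqrt p+\sqrt S\ge10-4x+\frac1{200}$.
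\end{lemma}
\begin{proof}
The quadratic $S''/99=-\frac{278}{75}+\frac{48}5x-\frac{192}{25}x^2$ has
negative discriminant, so $S$ is concave. Since $S(0)=41.25$ and $S(1)=25.41$,
it is positive on $[0,1]$.

For every $n$ we have $1/x\ge2n-n^2x$. We use $n=8,6,4,2,1$, in this order, on
the five intervals determined by the nodes
$0,\frac17,\frac15,\frac13,\frac23,1$. This gives a positive, continuous,
piecewise affine function $p_0\le p$. On each interval $\sqrt{p_0}+\sqrt S+4x$
is concave, so it suffices to check that it is at least $10.005$ at the nodes.
The last four rows of the following table are rounded down.
\[
\begin{array}{c|cccccc}
x&0&1/7&1/5&1/3&2/3&1\\ \hline
p_0&69/5&223/35&117/25&43/15&23/15&1\\
\sqrt{p_0}&3.714&2.524&2.163&1.693&1.238&1\\
\sqrt S&6.422&6.950&7.042&7.081&6.520&5.040\\
4x&0&0.571&0.8&1.333&2.666&4\\ \hline
\sqrt{p_0}+\sqrt S+4x&10.136&10.045&10.005&10.107&10.424&10.040
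\end{array}
\]
\end{proof}

\end{document}
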